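\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bch}{\mathbf{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\eps}{\varepsilon}

\title{Degeneracy loci, $\eta$-invariant\\ and Chern-Simons current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Bismut-Zhang localization formula for $\eta$-invariants to bundle maps which do not satisfy its fundamental assumptions. The formula holds for every real analytic map, however singular its degeneracy locus, and it takes an explicit form for a generic smooth map. It holds asymptotically for smooth maps degenerating to finite order along an analytic set. An example shows that it fails for general smooth maps.
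\end{abstract}

\section{Introduction}

The $\eta$-invariant of Atiyah, Patodi and Singer \cite{APS} measures the spectral asymmetry of a Dirac operator, and is the boundary contribution in their index theorem. We begin by fixing our notation for it.

A \emph{bundle} will mean a Hermitian vector bundle with a Hermitian connection. A spin$^c$ manifold $M$ comes with a Riemannian metric and a Hermitian connection on its determinant line $L$. We write $\Td(M)$ for the form $\widehat A(TM)e^{c_1(L)/2}$, which is $\widehat A(TM)$ in the spin case. Let $M$ be closed and odd dimensional, and let $D^\mu$ be the Dirac operator twisted by a bundle $\mu$. Then $\eta(D^\mu)$ is the value at $s=0$ of the continuation of $\sum{\rm sgn}(\lambda)|\lambda|^{-s}$, summed over the nonzero eigenvalues. Set
\begin{align}
\oeta(M,\mu)=\tfrac12\left(\dim\ker D^\mu+\eta(D^\mu)\right).
\end{align}
If $\mu$ is ${\bf Z}_2$-graded, set $\oeta(M,\mu)=\oeta(M,\mu_+)-\oeta(M,\mu_-)$. The sign $\equiv$ means equality mod ${\bf Z}$. For data of product type near the boundary, \cite{APS} gives
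\begin{align}\label{aps}
\oeta(\partial\widehat M,\mu)\equiv\int_{\widehat M}\Td(\widehat M)\ch(\mu).
\end{align}

Let $v:\xi_+\to\xi_-$ be a map of bundles over $X$. Suppose it realizes the direct image of a bundle $\mu$ on a submanifold $Y$. Bismut and Zhang \cite{BZ} proved that $\oeta(X,\xi)$ is then congruent to $\oeta(Y,\mu)$ plus the integral of a Chern-Simons current. Feng, Xu and Zhang \cite{FXZ}, building on \cite{Z}, gave a geometric proof. Liu \cite{L1,L2} identified the integer as a spectral flow and extended the formula to equivariant families. Applications include \cite{FL,LM}.

To our knowledge, every version of the formula keeps the ``fundamental assumptions'' of \cite{BZ}: the map degenerates along a smooth submanifold, to first order, and like Clifford multiplication. These assumptions are not generic. In rank at least $2$ and dimension at least $9$, the degeneracy locus can have singularities that no small perturbation removes.

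In this paper we remove these assumptions.
\begin{itemize}
\item The formula holds for \emph{every} real analytic $v$, with $Y$ a closed manifold mapping into the degeneracy locus. It holds asymptotically for every smooth $v$ of finite order along an analytic set (Theorem \ref{tA}).
\item It holds for all $v$ in a Denjoy-Carleman class exactly when the class is quasianalytic. No rate of degeneration faster than all powers can be allowed (Theorem \ref{tA} and Proposition \ref{sharp}).
\item Its terms can be given explicitly for an open dense set of smooth $v$ (Theorem \ref{tB}), and for all $v$ of finite order along a submanifold (Theorem \ref{tC}). The latter statement contains the Bismut-Zhang formula.
\end{itemize}
We work mod ${\bf Z}$, and do not treat group actions or families.

The existence of the currents for analytic and for generic maps is not new. It follows from Quillen's Cayley transform \cite{Q2} and the work of Harvey and Lawson \cite{HL}; see Cibotaru \cite{C}. What we add is the localization of the $\eta$-invariant. We use the graph construction of \cite{BFM}, the idea in \cite{FXZ} of treating the defect of the formula as a topological invariant, and a smoothing device of Fernando and Ghiloni \cite{FG}.

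Section 2 recalls the Bismut-Zhang formula and states our results. Section 3 contains the proofs.

\section{Chern-Simons current and localization formulas for $\eta$-invariants}

We recall the Bismut-Zhang formula in Section \ref{2a} and state its general form in Section \ref{2b}. The two explicit formulas are given in Sections \ref{2c} and \ref{2d}.

\subsection{The Chern-Simons current and the Bismut-Zhang formula}\label{2a}

Let $X$ be a closed odd dimensional spin$^c$ manifold. Let $\xi=\xi_+\oplus\xi_-$ be a graded bundle with $\xi_\pm$ of the same rank $r$. Let $v:\xi_+\to\xi_-$ be smooth, put $V=v+v^*$, and let $\Supp(V)$ be the set where $V$ is not invertible. Let $\varphi$ multiply $j$-forms by $(2\pi i)^{-j/2}$. Quillen's form \cite{Q1}
\begin{align}
\bch=\varphi\,{\rm Tr}_s\left[\exp\left(-(dt\,\partial_t+\nabla^\xi+tV)^2\right)\right]
\end{align}
is a closed real even form on $[0,\infty)\times X$. Let $\ch_T$ be its restriction to $t=T$, and set
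\begin{align}
\gamma^V_T=-\int_0^T\iota_{\partial_t}\bch\,dt=\frac1{\sqrt{2\pi i}}\int_0^T\varphi\,{\rm Tr}_s\left[Ve^{-(\nabla^\xi+tV)^2}\right]dt .
\end{align}
Then $d\gamma_T^V=\ch(\xi)-\ch_T$. The limit $\gamma^V$ as $T\to\infty$, when it exists, is the Chern-Simons current. Off $\Supp(V)$, Duhamel's formula gives
\begin{align}\label{decay}
|\bch(t,x)|\le C(1+t)^{\dim X}\exp\left(-t^2|V(x)^{-1}|^{-2}\right).
\end{align}

Let $i:Y\hookrightarrow X$ be a closed submanifold of positive codimension, with normal bundle $N$. We call $V$ \emph{nondegenerate} along $Y$ if it is invertible off $Y$, its kernel has constant rank on $Y$, and the derivative $\dot\partial_nV\in{\rm End}(\ker V)$ is invertible for every nonzero $n\in N$.

Suppose that $X$ and $Y$ are spin and odd dimensional. Then $(\xi,V)$ is a \emph{direct image} of a bundle $\mu$ on $Y$ if, in addition, $\ker V|_Y\simeq\mu\otimes S^*(N)$ with metrics and connections, and $\dot\partial_nV$ is the self-adjoint Clifford action of $n$ (see \cite[Section 2.2]{FXZ}). Every $\mu$ has a direct image.

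\begin{thm}[Bismut-Zhang \cite{BZ}]\label{tBZ}
If $Y$ is totally geodesic and $(\xi,V)$ is a direct image of $\mu$, then for every bundle $E$ on $X$,
\begin{align}
\oeta(X,\xi\otimes E)\equiv\oeta(Y,\mu\otimes i^*E)+\int_X\widehat A(TX)\ch(E)\gamma^V .
\end{align}
\end{thm}

The factor $E$ adds no generality here, since $\xi\otimes E$ is a direct image of $\mu\otimes i^*E$.

\subsection{Localization on a singular support}\label{2b}

Let $Z\subset X$ be closed. As in \cite{BD}, a \emph{cycle over} $Z$ is a triple $(Y,\mu,f)$. Here $Y$ is a closed odd dimensional spin$^c$ manifold, $\mu$ is a graded bundle on $Y$, and $f:Y\to X$ is a smooth map with $f(Y)\subset Z$. We say that $V$ has \emph{finite order} along $Z$ if it is invertible off $Z$ and, for some integer $k\ge1$,
\begin{align}\label{fo}
|V(x)^{-1}|\le C\,d(x,Z)^{-k}.
\end{align}

Let $m=(m_j)$ be a positive log-convex sequence with $\sup(m_{j+1}/m_j)^{1/j}<\infty$. The Denjoy-Carleman class $C_m$ consists of the functions satisfying $|\partial^\alpha g|\le AB^{|\alpha|}\alpha!\,m_{|\alpha|}$ locally. It is quasianalytic exactly when $\sum m_j/((j+1)m_{j+1})=\infty$ (see \cite{BM}). The choice $m_j=1$ gives the real analytic functions.

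\begin{thm}\label{tA}
Fix real analytic structures on $X$ and $\xi_\pm$. The metrics and connections need only be smooth.

{\rm (i)} Let $v$ be real analytic, or of a quasianalytic class $C_m$. Then $\gamma_T^V$ converges in $L^1$, and there is a cycle $(Y,\mu,f)$ over $\Supp(V)$ such that for every bundle $E$ on $X$,
\begin{align}\label{A1}
\oeta(X,\xi\otimes E)\equiv\oeta(Y,\mu\otimes f^*E)+\int_X\Td(X)\ch(E)\gamma^V .
\end{align}

{\rm (ii)} Let $V$ be smooth, of finite order along the zero set $Z$ of a real analytic function. Then there are $\theta>0$ and cycles $(Y_T,\mu_T,f_T)$ over $Z$ such that for every $E$, as $T\to\infty$,
\begin{align}\label{A2}
\oeta(X,\xi\otimes E)\equiv\oeta(Y_T,\mu_T\otimes f_T^*E)+\int_X\Td(X)\ch(E)\gamma_T^V+O(T^{-\theta}).
\end{align}
\end{thm}

\begin{Rem}
The point is that one cycle serves for all $E$. In particular, in case (i) the difference between $\oeta(X,\xi\otimes E)$ and the Chern-Simons integral depends, mod ${\bf Z}$, only on the restriction of $E$ to $\Supp(V)$. The cycle we construct is not canonical: $Y$ is the double of a domain in $X$.
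\end{Rem}

Neither quasianalyticity nor the power law in (\ref{fo}) can be relaxed.

\begin{prop}\label{sharp}
On a flat $3$-torus there are maps $v$ between trivial line bundles, vanishing exactly on a closed geodesic $Z$, for which no cycles over $Z$ satisfy (\ref{A1}) or (\ref{A2}), even with error $o(1)$. One can choose $v$ with either of the following properties.

{\rm (a)} It belongs to a given non-quasianalytic class $C_m$.

{\rm (b)} It is smooth and $|v(x)|\ge\phi_0(d(x,Z))$, where $\phi_0\ge0$ is a given bounded function with $\phi_0(\varrho)=O(\varrho^k)$ at $0$ for all $k$.
\end{prop}

\subsection{An explicit formula for generic maps}\label{2c}

Call $v$ \emph{transversal} if its derivative $T_xX\to\Hom(\ker v_x,{\rm coker}\,v_x)$ is onto for every $x$. By Thom's theorem, transversal maps form an open dense set of smooth maps. For such a map, consider the Kempf-Laksov resolution \cite{KL}
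\begin{align}
Y=\{(x,l)\in P(\xi_+): v_xl=0\},\qquad f(x,l)=x .
\end{align}
Let $l$ also denote the tautological line bundle, with the projected connection, and put $z=c_1(l)$.

The set $Y$ is the transversal zero set of a section of $\Hom(l,\xi_-)$. So it is a closed manifold of dimension $\dim X-2$, and $f(Y)=\Supp(V)$. Identify $\Hom(l,\xi_\pm)$ with $l\otimes\xi_\pm^*$ as real bundles, by taking adjoints. The Euler sequence then gives
\begin{align}\label{stable}
TY\oplus(l\otimes l^*)\oplus(l\otimes\xi_-^*)\simeq f^*TX\oplus(l\otimes\xi_+^*).
\end{align}
This orients $Y$ and gives it a spin$^c$ structure. Choose any metric on $Y$ and any Hermitian connection on its determinant line.

Write $\log\frac{u}{e^u-1}=\sum_{j\ge1}b_ju^j/j!$, and let $[\,\cdot\,]_{2j}$ denote the part of degree $2j$. On $[0,\infty)\times Y$ define the closed form
\begin{align}\label{Phi}
\Phi=e^z\exp\Big(\sum_{j\ge1}b_j\left[e^{-z}f^*\bch\right]_{2j}\Big).
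\end{align}
Its restriction to $t=0$ is $\Phi_0=e^z\Td(l\otimes\xi_+^*)/\Td(l\otimes\xi_-^*)$. Let $\sigma_0$ be the Chern-Simons form of $\Td$ for the isomorphism (\ref{stable}), multiplied by $e^z/\Td(l\otimes\xi_-^*)$. It is defined modulo exact forms, and $d\sigma_0=f^*\Td(X)\Phi_0-\Td(Y)e^z$. Set
\begin{align}
\sigma_T=\sigma_0+f^*\Td(X)\int_0^T\iota_{\partial_t}\Phi\,dt .
\end{align}

\begin{thm}\label{tB}
If $v$ is transversal, then $\gamma^V_T$ and $\sigma_T$ converge in $L^1$, to $\gamma^V$ and $\sigma$. For every bundle $E$ on $X$,
\begin{align}\label{B}
\oeta(X,\xi\otimes E)\equiv\oeta(Y,l\otimes f^*E)+\int_X\Td(X)\ch(E)\gamma^V+\int_Yf^*\ch(E)\,\sigma .
\end{align}
\end{thm}

\begin{Rem}
The form $\sigma$ plays the role of the Chern-Simons form which appears in \cite[Theorem 2.2]{BZ} when the embedding is not totally geodesic. The singular strata of $\Supp(V)$ contribute no further term.
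\end{Rem}

\subsection{An explicit formula along a submanifold}\label{2d}

Let $i:Y\hookrightarrow X$ be as in Theorem \ref{tBZ}, and assume only that $V$ is invertible off $Y$. Let $\pi:\mathcal N\to Y$ be a tubular neighborhood, and $\mathcal N'$ a smaller one.

By the Thom isomorphism, the class of $(\xi,V)$ in $K(X,X\setminus\mathcal N')$ is the difference of direct images $(\xi^\pm,V^\pm)$ of two bundles $\mu_\pm$ on $Y$. Consider $A=V\oplus V^-\oplus V^+$ on $\zeta=\xi\oplus\xi^-\oplus(\xi^+)^{\rm op}$, where ${\rm op}$ reverses the grading. It represents zero. So, after adding to $(\xi^-,V^-)$ a summand with invertible endomorphism, there is an invertible odd self-adjoint $A'$ equal to $A$ off $\mathcal N'$. Put
\begin{align}
\mu=\mu_+\oplus\mu_-,\qquad\rho_T=\widehat A(N)\,\pi_*\left(\gamma_T^{A'}-\gamma_T^{A}\right),
\end{align}
where $\pi_*$ is integration along the fibre.

\begin{thm}\label{tC}
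If $V$ satisfies (\ref{fo}) along $Y$, then for every $E$ and every $\delta>0$,
\begin{multline}\label{C}
\oeta(X,\xi\otimes E)\equiv\oeta(Y,\mu\otimes i^*E)+\int_X\widehat A(TX)\ch(E)\gamma_T^V\\
+\int_Y\widehat A(TY)\,i^*\ch(E)\,\rho_T+O\left(T^{\delta-1/k}\right).
\end{multline}
If $V$ is nondegenerate, then (\ref{A1}) holds for a cycle $(Y,\mu',i)$ with $[\mu']=[\mu]$ in $K(Y)$.
\end{thm}

\begin{Rem}
If $(\xi,V)$ is a direct image, take $\xi^+=\xi$ and $\xi^-=0$, so that $\zeta=\xi\widehat\otimes{\bf C}^{1|1}$. Let $A'-A$ be a real cut-off function times the odd involution of ${\bf C}^{1|1}$, as in \cite{FXZ}. Then $\gamma_T^A=\gamma^{A'}_T=0$, and (\ref{C}) gives back Theorem \ref{tBZ}.
\end{Rem}

\section{Proofs of the localization formulas}

Section \ref{3a} collects three lemmas. In Section \ref{3b} we prove a Riemann-Roch formula for currents, and in Section \ref{3c} we deduce Theorem \ref{tB} from it. Theorems \ref{tA} and \ref{tC} are proved in Sections \ref{3d} and \ref{3e}, and Proposition \ref{sharp} in Section \ref{3f}. Theorem \ref{tBZ} is used only in Section \ref{3e}. Throughout, we write
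$$\omega=\Td(X)\ch(E).$$

\subsection{Basic properties of the Chern character forms}\label{3a}

Let $p:G=G(\xi)\to X$ be the bundle of $r$-planes in $\xi$. It has the sections $X_0=\{\xi_+\}$ and $X_\infty=\{\xi_-\}$. Taking graphs $v\mapsto\Gamma_v$ embeds $\Hom(\xi_+,\xi_-)$ in $G$ as a dense open set. On this set $p^*\xi$ has a tautological odd endomorphism $V$. Let $\Omega$ be the Chern character form of $p^*\nabla^\xi+V$. Then $\bch$ is the pull-back of $\Omega$ by $(t,x)\mapsto\Gamma_{tv(x)}$.

Subbundles carry the projected connections. Let $\tau$ be the graded bundle on $G$ with $\tau_+$ tautological and $\tau_-=p^*\xi_-$. In the next lemma the base is any manifold. The lemma is essentially due to Quillen \cite{Q2}.

\begin{lemma}\label{lQ}
{\rm (i)} $\Omega$ extends to a smooth closed form on $G$.

{\rm (ii)} Let $K\subset\xi_+$ and $C\subset\xi_-$ be subbundles of equal rank. Under the embedding $G(K\oplus C)\to G$, $W\mapsto W\oplus C^\perp$, the form $\Omega$ pulls back to the form $\Omega$ of $K\oplus C$. In particular it pulls back to zero on $X_\infty$.

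{\rm (iii)} $\Omega=\ch(\tau)+d\beta$, where $\beta$ is a real odd form that pulls back to zero on $X_0$ and $X_\infty$.
\end{lemma}

{\it Proof.} (i) Put $R(\lambda)=(V-\lambda)^{-1}$. Both $(1+V^2)^{-1}$ and $V(1+V^2)^{-1}$ are affine functions of the orthogonal projection onto $\Gamma_v$. So $R(i)$ extends smoothly to $G$. For ${\rm Im}\,\lambda=\pm1$ we have
$$R(\lambda)=R(i)\left(1-(\lambda-i)R(i)\right)^{-1}.$$
The last inverse equals $1+(\lambda-i)R(\lambda)$, so its norm is at most $1+|\lambda-i|$. Hence $R(\lambda)$ extends smoothly, with derivatives of polynomial growth in $\lambda$. In local coordinates on $G$,
$$(\nabla+V)^2-\lambda^2=(V-\lambda)(1+B)(V+\lambda),\qquad B=\sum_jdx^j\nabla_jR(-\lambda)+R(\lambda)\nabla^2R(-\lambda).$$
As $B$ is nilpotent, the resolvent of $(\nabla+V)^2$ extends smoothly with polynomial bounds. Cauchy's formula on the parabola $\{\lambda^2:{\rm Im}\,\lambda=1\}$ proves (i).

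(ii) By density it suffices to work over $\Hom(K,C)$. Let $w$ be the tautological map there, $\mathbb A=\nabla+w+w^*$, and $P$ the projection onto $K\oplus C$. Locally choose a unitary $u:K^\perp\to C^\perp$, and put $U=u+u^*$. As $s\to\infty$, $\Gamma_{w\oplus su}$ tends smoothly to $\Gamma_w\oplus C^\perp$. With respect to $P$ and $1-P$,
$$(\mathbb A+sU)^2=\begin{pmatrix}P\mathbb A^2P&sP\mathbb AU+O(1)\\ sU\mathbb AP+O(1)&s^2+O(s)\end{pmatrix}.$$
The Schur complement tends to $P\mathbb A^2P-P\mathbb A(1-P)\mathbb AP=(P\mathbb AP)^2$. So the resolvent tends to that of $(P\mathbb AP)^2$, extended by zero. The bounds in (i) let us pass to the limit in Cauchy's formula.

(iii) Put $\xi'_+=\xi_+\oplus\xi_-$ and $\xi'_-=\xi_-\oplus\xi_-$. Map $[0,\pi/2]\times G$ to $G(\xi')$ by
$$(s,W)\mapsto\{(a,b\sin s;\,b\cos s,c):(a,b)\in W,\ c\in\xi_-\}.$$
By (ii), the form of $\xi'$ pulls back to $\Omega$ at $s=0$ and to $\ch(\tau)$ at $s=\pi/2$. Let $-\beta$ be its integral over $s$. On $X_0$ the homotopy is constant. On $X_\infty$, by (ii), we get the form of the map $\cot s:\xi_-\to\xi_-$. This is $\ch(\xi_-)$ times an even form on an interval with vanishing degree zero part, so it is zero.\ \ Q.E.D.

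\medskip
The next lemma is a form of an observation of Simons and Sullivan \cite{SS}.

\begin{lemma}\label{lS}
Let $\alpha$ be a smooth real odd form on a closed odd dimensional spin$^c$ manifold $Y$. There is a graded bundle $\nu$, zero in $K(Y)$, with $\oeta(Y,\nu\otimes F)\equiv\int_Y\Td(Y)\ch(F)\alpha$ for all bundles $F$.
\end{lemma}

{\it Proof.} For a real $1$-form $a$, let $L_a$ be the trivial line with connection $d-2\pi ia$. Apply (\ref{aps}) on $[0,1]\times Y$ to the path $L_{sa_0}$. It shows that $\nu=(L_{a_0}-1)\otimes\dots\otimes(L_{a_j}-1)$ realizes a form equal to $a_0\,da_1\cdots da_j$ plus terms of higher degree. The realizable forms make up a group, and every $(2j+1)$-form is a finite sum of such products. Conclude by descending induction on the degree.\ \ Q.E.D.

\medskip
The last lemma uses Yomdin's method of polynomial approximation \cite{Y}.

\begin{lemma}\label{lY}
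Let $v$ be any smooth map, $\delta>0$ and $T\ge1$.

{\rm (i)} $\|\ch_T\|_{L^1}\le CT^\delta$.

{\rm (ii)} Let $\varpi:M\to{\bf R}\times X$ be a proper map of analytic manifolds which is analytic, and is a diffeomorphism off $\{0\}\times X$. Put $j_\eps=\varpi^{-1}(\eps,\cdot)$. Then $\|j_\eps^*\chi\wedge\ch_T\|_{L^1}\le CT^\delta\sup|\chi|$ for $T^{-1}\le\eps\le1$ and all forms $\chi$ on $M$.
\end{lemma}

{\it Proof.} Let $n=\dim X$, and work in a coordinate cube with unitary frames. Cut it into $O(T^\delta)$ cubes of side $h\sim T^{-\delta/n}$. On each of them replace $v$ by a Taylor polynomial $v'$ of degree $d$. The $C^1$ error is $O(h^d)$, so by Duhamel's formula $\ch_T$ changes by $O(T^{n+2}h^d)$. For large $d$ this is smaller than any prescribed power of $1/T$.

By Lemma \ref{lQ}(i), the $L^1$ norm of $\Gamma_{Tv'}^*\Omega$ on a small cube is at most a constant times the volume of the graph of $x\mapsto\Gamma_{Tv'(x)}$. As the cube and the polynomial vary, these graphs form a semialgebraic family of $n$-dimensional subsets of a bounded set. The number of components of their affine sections is uniformly bounded \cite{DM}. By the Cauchy-Crofton formula, so are their volumes. Summing over the cubes gives (i).

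For (ii), use analytic coordinates and the graphs of $(j_\eps,\Gamma_{Tv'})$. They form a globally subanalytic family, so the same bound holds. The \L ojasiewicz inequality for the Jacobian of $\varpi$ gives $|dj_\eps|\le C\eps^{-c}$, so the Taylor error is again negligible.\ \ Q.E.D.

\subsection{Transversal maps: a Riemann-Roch formula for currents}\label{3b}

In this subsection $X$ is any oriented manifold, $v$ is transversal, and $Y$ is oriented by (\ref{stable}).

We first compute in cohomology. Let $x_i$ and $y_j$ be the Chern roots of $\xi_+$ and $\xi_-$. With our orientations, $Y$ is dual to $\prod_j(z-y_j)$, and integration along the fibres of $P(\xi_+)$ sends $g(z)$ to $\sum_ig(x_i)/\prod_{m\ne i}(x_i-x_m)$. Therefore
\begin{align}\label{coh}
f_*[\Phi_0]=\sum_i\frac{\prod_j(e^{x_i}-e^{y_j})}{\prod_{m\ne i}(e^{x_i}-e^{x_m})}=\sum_ie^{x_i}-\sum_je^{y_j}=[\ch(\xi)].
\end{align}
The second equality is the residue theorem for $\prod_j(u-e^{y_j})/\prod_m(u-e^{x_m})$. As $T\to\infty$, (\ref{coh}) becomes an identity of currents.

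\begin{prop}\label{pRR}
As $T\to\infty$, the forms $\gamma_T^V$ and $\int_0^T\iota_{\partial_t}\Phi\,dt$ converge in $L^1_{\rm loc}$, and
\begin{align}\label{RR}
\ch_T-f_*\Phi_T\to0\quad\text{as currents on }X.
\end{align}
\end{prop}

{\it Proof.} Replacing $f^*\bch$ by $\Omega$ in (\ref{Phi}) defines a smooth form $\widetilde\Phi$ on $P(\xi_+)\times_XG$. Its pull-back by $(t,x,l)\mapsto(l,\Gamma_{tv(x)})$ is $\Phi$.

Let $\Sigma_k=\{\dim\ker v=k\}$, a submanifold of codimension $2k^2$. It carries the bundles $K=\ker v$ and $C=({\rm im}\,v)^\perp$. Over $\Sigma_k$ put
$$G_k=G(K\oplus C)\subset G,\qquad F_k=\{(l,W): W\in G_k,\ l\subset K\cap W\}.$$
We claim that, as currents of integration,
\begin{align}\label{lim}
\{\Gamma_{Tv(x)}:x\in X\}\to\sum_{k\ge0}G_k,\qquad\{(l,\Gamma_{Tv(x)}):(x,l)\in Y\}\to\sum_{k\ge1}F_k .
\end{align}
Here the fibres of $G_k\to\Sigma_k$ have the complex orientation, and those of $F_k\to\Sigma_k$ the opposite one. The first limit is known from \cite{HL,C}; we prove both together.

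Near a point of $\Sigma_m$, Gaussian elimination gives frames in which $v={\rm diag}(a,1)$ with $a\in M_m({\bf C})$. By transversality, the entries of $a$ are part of a coordinate system. So we may take $X=M_m({\bf C})$, up to a real factor. In this model $Y$ has the opposite of its complex orientation, whatever $r$ is.

The sets on the left of (\ref{lim}) now form algebraic families in the complex parameter $1/T$. They therefore converge to algebraic cycles of complex dimensions $m^2$ and $m^2-1$. A limit of planes $\Gamma_{T_jv(x_j)}$, with $x_j\to x$ and $T_j\to\infty$, contains ${\rm im}\,v_x$ and lies in $\ker v_x\oplus\xi_-$. So the limit cycles are supported on $\bigcup G_k$ and $\bigcup F_k$. The varieties $G_k$ and $F_k$ are irreducible, of dimensions
$$(m^2-k^2)+k^2=m^2,\qquad(m^2-k^2)+(k-1)+k(k-1)=m^2-1.$$
To find their multiplicities, use the model with $m=k$, and the chart of planes $\Gamma_b$, $b\in M_k({\bf C})$, in the first block. The two families are $\{a=b/T\}$ and $\{a=b/T,\ bl=0\}$. They converge smoothly, so the multiplicities are one. This proves (\ref{lim}).

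In the same model, the sets swept out for real $1/T\in(0,1]$ are semialgebraic, and so have locally finite volume. This gives the convergence in $L^1_{\rm loc}$.

By (\ref{lim}) and Lemma \ref{lQ}(ii), for every compactly supported form $\chi$,
\begin{align}\label{res}
\lim_{T\to\infty}\int_X\chi\,(\ch_T-f_*\Phi_T)=\sum_{k\ge1}\int_{\Sigma_k}\chi\,Q_k,\qquad Q_k=\int_{G_k/\Sigma_k}\Omega-\int_{F_k/\Sigma_k}\widetilde\Phi .
\end{align}
By the same lemma, the integrands of $Q_k$ depend only on $K$, $C$ and their connections. In synchronous frames at a point of $\Sigma_k$, they are polynomials in the two curvatures, whose coefficients are forms on the fibre. These expressions are $U(k)\times U(k)$-equivariant. Hence $Q_k$ is the Chern-Weil form of a universal power series $Q_k(x,y)$ in the Chern roots of $K$ and $C$, independent of $r$.

Suppose that $Q_j=0$ for $j<k$. Take $X=({\bf CP}^n)^{2k}$ and $r=k$. Let $\xi_+$ be the sum of the first $k$ hyperplane bundles and $\xi_-$ the sum of the others, and choose a transversal $v$. For closed $\chi$, the left side of (\ref{res}) vanishes by (\ref{coh}). Since $\Sigma_k$ is the zero set of $v$, the right side is $\int_X\chi\,Q_k(x,y)\prod_{i,j}(y_j-x_i)$. As $n$ and $\chi$ are arbitrary, the power series $Q_k(x,y)\prod_{i,j}(y_j-x_i)$ vanishes. So $Q_k=0$, and (\ref{RR}) follows by induction.\ \ Q.E.D.

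\subsection{The $H$-quantity and the proof of Theorem \ref{tB}}\label{3c}

Put
\begin{align}
H_T=\oeta(X,\xi\otimes E)-\oeta(Y,l\otimes f^*E)-\int_X\omega\gamma_T^V-\int_Yf^*\ch(E)\sigma_T\quad{\rm mod}\ {\bf Z}.
\end{align}
By Proposition \ref{pRR}, the limit $H$ of $H_T$ exists. We must show that $H=0$.

Suppose that $X=\partial\widehat X$ as a spin$^c$ manifold, and that $\xi_\pm$ and $E$ extend. Extend all the data, with product structure near the boundary and with $v$ transversal. Then $Y=\partial\widehat Y$. Since $d\sigma_T=f^*\Td(\widehat X)\Phi_T-\Td(\widehat Y)e^z$, Stokes' formula and (\ref{aps}) give
$$H_T\equiv\int_{\widehat X}\omega\,\ch_T-\int_{\widehat Y}f^*\omega\,\Phi_T .$$
The integrands vanish in top degree on the collar. So we may multiply $\omega$ by a cut-off function, and (\ref{RR}) gives $H=0$.

As $H$ is additive, it depends only on the spin$^c$ bordism class of
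$$X\to\mathcal B=BU(r)\times BU(r)\times BU({\rm rk}\,E).$$
The space $\mathcal B$ has only even cells, so the Atiyah-Hirzebruch spectral sequence for its complex bordism collapses. Thus $H_*(\mathcal B;{\bf Z})$ has a basis represented by even dimensional stably complex manifolds $X'\to\mathcal B$. These are spin$^c$. Hence the spin$^c$ spectral sequence collapses too, and they generate $\Omega^{{\rm spin}^c}_*(\mathcal B)$ over the coefficient ring.

It therefore suffices to take $X=B\times X'$, with $B$ odd dimensional and with $\xi$, $v$, $E$ pulled back from $X'$. Then $Y=B\times Y'$. With product data, both integrals in $H_T$ vanish, since the integrands have even degree along $B$. The product formula for $\eta$-invariants (see \cite{FL}) gives
$$H\equiv\oeta(B,{\bf C})\left({\rm ind}\,D_{X'}^{\xi\otimes E}-{\rm ind}\,D_{Y'}^{l\otimes f^*E}\right).$$
The two indices are equal, by the index theorem, (\ref{stable}) and (\ref{coh}).\ \ Q.E.D.

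\subsection{Proof of Theorem \ref{tA}}\label{3d}

We need an excision lemma, a smooth collapse, and a homotopy formula.

\begin{lemma}\label{lE}
Let $K\subset X$ be compact. Let $\nu$ be a graded bundle of virtual rank zero, with $\nu_+=\nu_-$ off $K$, including metrics and connections. Let $\alpha$ be a smooth real odd form supported in $K$. Let $\kappa:X\to X$ be smooth and map a neighborhood of $K$ into $Z$. Then there is a cycle $(Y,\mu,f)$ over $Z$ such that for all $E$,
$$\oeta(X,\nu\otimes\kappa^*E)+\int_X\kappa^*\ch(E)\,\alpha\equiv\oeta(Y,\mu\otimes f^*E).$$
\end{lemma}

{\it Proof.} Choose a compact domain $U$ with smooth boundary, with $K$ in its interior and $\kappa(U)\subset Z$. Let $Y$ be its double. Regard $K$ as lying in the first half, and give $Y$ the geometry of $X$ near $K$. Let $\phi:Y\to U$ be a smooth folding map which is the identity near $K$, and put $f=\kappa\phi$. Let $\nu'_-=\phi^*\nu_-$. Let $\nu'_+$ be $\nu_+$ near $K$ and $\nu'_-$ on $Y\setminus K$.

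Choose a transversal map $\nu_+\to\nu_-$ which is the identity outside a small neighborhood of $K$. It also defines a map $\nu'_+\to\nu'_-$. Its Chern-Simons form vanishes where it is the identity. So the right side of (\ref{B}) is the same on $X$ and on $Y$, and
$$\oeta(X,\nu\otimes\kappa^*E)\equiv\oeta(Y,\nu'\otimes f^*E).$$
Now add to $\nu'$ the bundle that Lemma \ref{lS} gives for $\Td(Y)^{-1}\alpha$.\ \ Q.E.D.

\medskip
The next lemma is a quantitative form of the weak retractions of \cite{FG}.

\begin{lemma}\label{lC}
Let $D=\bigcup D_i$ be a finite union of compact smooth hypersurfaces with normal crossings in a Riemannian manifold $M$. For small $h>0$ there is a smooth homotopy $q_s:M\to M$, with $q_0={\rm Id}$, such that $q_1$ maps the $h$-neighborhood of each $D_i$ into $D_i$. Moreover $q_s={\rm Id}$ off the $Ch$-neighborhood of $D$, $|dq_s|\le C$ and $|\partial_sq_s|\le Ch$.
\end{lemma}

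{\it Proof.} Near each point of $D_i$ there is a coordinate vector field transverse to $D_i$ and tangent to the other $D_j$. Patch these fields, with coefficients in the normal orientation bundle. This gives a tubular neighborhood of $D_i$ in which every other $D_j$ is a union of fibres. In it, multiply the normal vector $n$ by $1-s\chi(|n|/Ah)$, where $\chi$ is a cut-off function equal to $1$ on $[0,1]$. This homotopy preserves every $D_j$, and its Lipschitz constant is bounded independently of $Ah$, for $Ah$ small. Compose these homotopies over all $i$, with $A$ larger than the product of the Lipschitz bounds.\ \ Q.E.D.

\medskip
Let $\Psi:[0,1]\times X\to G$ be a smooth homotopy from the section $X_0$ to a map $\psi$, and put $\kappa=p\psi$. Write $(p\Psi)^*\Td(X)=\Td(X)+da$, where the real odd form $a$ vanishes on $\{0\}\times X$. If $\Psi$ is a homotopy of sections, take $a=0$. Put
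$$\alpha=\kappa^*\Td(X)\,\psi^*\beta+a|_{\{1\}\times X}\,\psi^*\ch(\tau).$$
By Lemma \ref{lQ}(iii),
$$(p\Psi)^*\Td(X)\,\Psi^*\Omega=\Td(X)\Psi^*\ch(\tau)+d\big((p\Psi)^*\Td(X)\,\Psi^*\beta+a\,\Psi^*\ch(\tau)\big).$$
Multiply by $(p\Psi)^*\ch(E)$, integrate, and use (\ref{aps}). We get
\begin{align}\label{hom}
\oeta(X,\xi\otimes E)+\int_{[0,1]\times X}\Psi^*(p^*\omega\wedge\Omega)\equiv\oeta(X,\psi^*\tau\otimes\kappa^*E)+\int_X\kappa^*\ch(E)\,\alpha .
\end{align}

We use resolution of singularities in the following form \cite[Theorem 5.9]{BM}. Let $\mathcal I$ be an ideal sheaf of finite type, of a quasianalytic class $C_m$, on ${\bf R}\times X$, with zero set in $\{0\}\times X$. There is a finite composite $\varpi:M\to{\bf R}\times X$ of blow-ups, with smooth centres over that zero set, such that $\varpi^*\mathcal I$ is locally generated by a monomial. Its zero set $D$ is a finite union of compact connected smooth hypersurfaces $D_i$ of class $C_m$, with normal crossings. We write $u$ for the coordinate on ${\bf R}$, $\varpi_X$ for the second component of $\varpi$, and $j_\eps=\varpi^{-1}(\eps,\cdot)$.

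\medskip
{\it Proof of} (i). Let $\mathcal I$ be $u$ times the ideal generated by the real and imaginary parts of the $r\times r$ minors of $(u,v):\xi_+\to\xi_+\oplus\xi_-$. Its zero set is $\{u=0\}$. These minors are the Pl\"ucker coordinates of $\Gamma_{v/u}$. Since $\varpi^*\mathcal I$ is locally principal, $(u,x)\mapsto\Gamma_{v(x)/u}$ extends to a smooth map $\widetilde\Gamma:M\to G$. Thus, with $t=1/u$, the form $\bch$ extends smoothly to $M$. As $\{0<u\le1\}$ is relatively compact in $M$, $\gamma_T^V$ converges in $L^1$.

Each $D_i$ satisfies
\begin{align}\label{dich}
\varpi_X(D_i)\subset\Supp(V)\qquad\text{or}\qquad\widetilde\Gamma(D_i)\subset X_\infty .
\end{align}
Indeed, if $\det v\circ\varpi_X$ is not identically zero on $D_i$, then by quasianalyticity it is nonzero on a dense subset. There $\widetilde\Gamma$ takes values in $X_\infty$.

Fix $q_s$ as in Lemma \ref{lC}, and take $\eps>0$ so small that $j_\eps(X)$ lies in the open $h$-neighborhood of $D$. Put $J(s,x)=q_sj_\eps(x)$. Let $\Psi$ be the path $\Gamma_{tv}$, $0\le t\le1/\eps$, followed by $\widetilde\Gamma\circ J$, smoothly reparametrized.

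On $M\setminus D=\{u\ne0\}$, the currents $J_*([0,1]\times X)$ and $\{1/\eps\le t<\infty\}\times X$ have the same boundary. Their difference is a closed current of top dimension which vanishes for large $|u|$, so it is zero. The Jacobian of $J$ vanishes almost everywhere on $J^{-1}(D)$. Hence
$$\int_{[0,1]\times X}\Psi^*(p^*\omega\wedge\Omega)=\int_{[0,\infty)\times X}\omega\,\bch=-\int_X\omega\gamma^V .$$

Every point of $X$ has a neighborhood which $q_1j_\eps$ maps into a single $D_i$. Let $K$ be the complement of the interior of $\psi^{-1}(X_\infty)$. By (\ref{dich}), $\kappa$ maps a neighborhood of $K$ into $\Supp(V)$. Off $K$ we have $\psi^*\tau_+=\psi^*\tau_-$, and $\alpha=0$ by Lemma \ref{lQ}(iii). So Lemma \ref{lE} turns (\ref{hom}) into (\ref{A1}).\ \ Q.E.D.

\medskip
{\it Proof of} (ii). Write $Z=\{g=0\}$ with $g\ge0$ analytic, and put $\eps=T^{-1/(2k)}$. By (\ref{fo}), $|(TV)^{-1}|\le CT^{-1/2}$ on $\{g\ge\eps\}$. Let $\chi$ be a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

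Let $\Psi$ be the path $\Gamma_{tv}$, $0\le t\le T$, followed by the graphs of
$$Tv/\big(1-s+s\chi(g/\eps)\big),\qquad0\le s\le1.$$
This is a smooth homotopy of sections of $G$, and $\psi=X_\infty$ off $K=\{g\le2\eps\}$. Its second part is constant on $\{g\le\eps\}$. Elsewhere, by (\ref{decay}), it pulls $\Omega$ back to a form of size $O(T^{-\infty})$. So $\psi^*\Omega=\ch_T+O(T^{-\infty})$, and (\ref{hom}) reads
$$\oeta(X,\xi\otimes E)-\int_X\omega\gamma_T^V\equiv L(E)+O(T^{-\infty}),$$
where
$$L(E)=\oeta(X,\psi^*\tau\otimes E)+\int_X\Td(X)\ch(E)\,\psi^*\beta .$$

Now resolve the ideal $\mathcal I=(u,g)$, so that $\varpi_X(D)\subset Z$. Since $\varpi^*\mathcal I$ is monomial, $j_\eps(\{g<3\eps\})$ lies within $h=C\eps^c$ of $D$, for some $c>0$. Take $q_s$ from Lemma \ref{lC} for this $h$. Then $\kappa_s=\varpi_Xq_sj_\eps$ is a homotopy from the identity to a map $\kappa_1$ which sends a neighborhood of $K$ into $Z$. By (\ref{aps}) and Lemma \ref{lQ}(iii),
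$$L(\kappa_1^*E)-L(E)\equiv\int_X\Td(X)\,\psi^*\Omega\wedge j_\eps^*\int_0^1\iota_{\partial_s}q^*\varpi_X^*\ch(E)\,ds .$$
The inner integral is a form on $M$ of size $O(h)$. By Lemma \ref{lY}(ii), the right side is $O(hT^\delta)$ for every $\delta>0$. Finally, Lemma \ref{lE} represents $L(\kappa_1^*E)$ by a cycle over $Z$ independent of $E$. This proves (\ref{A2}) for any $\theta<c/(2k)$.\ \ Q.E.D.

\subsection{Proof of Theorem \ref{tC}}\label{3e}

\begin{lemma}\label{lN}
If $V$ is nondegenerate along $Y$, then it satisfies (\ref{fo}) with $k=1$, and $\|\gamma^V_T-\gamma^V\|_{L^1}=O(T^{-1}\log T)$. For $\chi\in C_c^\infty(\mathcal N)$, the form $\pi_*(\chi\gamma^V)$ is smooth.
\end{lemma}

{\it Proof.} Put $u=1/t$. Use polar coordinates $(u,n)=R(u',n')$ on the fibres of $[0,\infty)\times N\to Y$. In suitable local frames $v={\rm diag}(a,1)$ with $a|_Y=0$. Then $a=Ra'$, where $a'$ is smooth in polar coordinates. By nondegeneracy, $a'$ is invertible where $u'=0$, which gives (\ref{fo}).

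The plane $\Gamma_{a/u}$ is the image of $(u',a')$, and this map is everywhere injective. So by Lemma \ref{lQ}(i), $\bch$ is smooth up to the boundary in polar coordinates. This gives the last assertion. The estimate follows because $\{Ru'\le1/T\}$ has volume $O(T^{-1}\log T)$ for bounded $R$.\ \ Q.E.D.

\medskip
Apply Theorem \ref{tBZ} to $V^\pm$, and Theorem \ref{tB} to the invertible $A'$. Since $\xi=\zeta+\xi^+-\xi^-$,
$$\oeta(X,\xi\otimes E)\equiv\oeta(Y,\mu\otimes i^*E)+\int_X\omega\left(\gamma^{A'}+\gamma^{V^+}-\gamma^{V^-}\right).$$
Put $S_T=\gamma_T^{A'}-\gamma_T^A$, a form with compact support in $\mathcal N$. We have $\gamma_T^{A'}+\gamma_T^{V^+}-\gamma_T^{V^-}=\gamma_T^V+S_T$. So by Lemma \ref{lN}, (\ref{C}) reduces to
\begin{align}\label{est}
\int_{\mathcal N}(\omega-\pi^*i^*\omega)S_T=O\left(T^{\delta-1/k}\right).
\end{align}
Here we used $i^*\widehat A(TX)=\widehat A(TY)\widehat A(N)$, which holds as $Y$ is totally geodesic.

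The radial homotopy gives $\omega-\pi^*i^*\omega=d\beta'$ with $|\beta'(x)|\le C\,d(x,Y)$. So the left side of (\ref{est}) equals
$$\int_{\mathcal N}\beta'\wedge\left(\ch_T^A-\ch_T^{A'}\right).$$
By (\ref{decay}), $\ch_T^{A'}$ is $O(T^{-\infty})$. So is $\ch_T^A$ where $d(x,Y)\ge T^{(\delta-1)/k}$, since $A$ satisfies (\ref{fo}). By Lemma \ref{lY}(i), the remaining region contributes $O(T^{(\delta-1)/k}T^\delta)$. As $\delta$ is arbitrary, this proves (\ref{est}).

If $V$ is nondegenerate, so is $A$. By Lemma \ref{lN}, $\rho_T$ then converges in $L^1$ to a smooth form $\rho$. Let $T\to\infty$ in (\ref{C}), and add to $\mu$ the bundle that Lemma \ref{lS} gives for $\rho$.\ \ Q.E.D.

\subsection{Proof of Proposition \ref{sharp}}\label{3f}

Let $X={\bf R}^3/{\bf Z}^3$, $Z=\{x_1=x_2=0\}$ and $\varrho=d(\cdot,Z)$. Let $\xi_\pm$ be trivial flat lines. Let $E$ be a trivial line with connection $d-2\pi ix_2dx_3$ on $\{\varrho\le1/4\}$. Let $a(\varrho)$ equal $1$ near $0$ and vanish for $\varrho\ge1/5$. Take
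$$v=\phi(\varrho)e^{i\vartheta},\qquad\vartheta=a(\varrho)\,x_1/\varrho^2 .$$
Here $\phi$ is positive for $\varrho>0$ and constant for $\varrho\ge1/4$. It will be chosen so that $v$, extended by zero on $Z$, is smooth.

A direct computation gives $\gamma_T^V=\frac1{2\pi}(1-e^{-T^2\phi^2})d\vartheta$. The integral of $\partial\vartheta/\partial x_1$ over the circle of radius $\varrho$ is $\pi a'(\varrho)$. Since $c_1(E)=dx_2\,dx_3$ on the support of $\gamma_T^V$,
\begin{align}
\int_X\ch(E)\gamma_T^V=\frac12\int_0^{1/4}\left(1-e^{-T^2\phi^2}\right)a'(\varrho)\,d\varrho\to-\frac12,\qquad\int_X\gamma_T^V=0 .
\end{align}
Now $\oeta(X,\xi\otimes E)=\oeta(X,\xi)=0$. For any cycle over $Z$, the bundle $f^*E$ is the trivial flat line. So (\ref{A1}) and (\ref{A2}) cannot hold both for $E$ and for the trivial line.

It remains to choose $\phi$. For (b), let $\chi_j(\varrho)$ be a dyadic partition of unity on $X\setminus Z$, constant for $\varrho\ge1/4$. Put
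$$\phi=\sum_j\eps_j\chi_j,\qquad\eps_j=2^{-j^2}+\sup_{{\rm supp}\,\chi_j}\phi_0 .$$
Then $\phi\ge\phi_0$, and $\eps_j=O(2^{-jk})$ for every $k$. Each derivative of $\chi_je^{i\vartheta}$ is bounded by a power of $2^j$. So $v$ is smooth.

For (a), the sequence $c_j=m_j/m_{j+1}$ decreases, and $\sum c_j/(j+1)<\infty$. Choose $n_i$ with $\sum_jc_{\max(j,n_i)}/(j+1)\le2^{-i}$, and define $m'$ by
$$m'_j/m'_{j+1}=\sum_ic_{\max(j,n_i)}.$$
Then $m'$ is log-convex and non-quasianalytic, and $(m'_j/m_j)^{1/j}\to0$. The class $C_{m'}$ contains the analytic functions and bump functions, and is closed under products and composition \cite{BM}.

Take $a$ in this class, together with functions $\chi_j(\varrho)\ge0$ which have compact supports in $X\setminus Z$, are constant for $\varrho\ge1/4$, and have no common zero off $Z$. Each $\chi_je^{i\vartheta}$ has finite norm $\sup_{\alpha,x}|\partial^\alpha(\cdot)|/(\alpha!\,m_{|\alpha|})$. Choose $\eps_j>0$ so small that $v=\sum\eps_j\chi_je^{i\vartheta}$ converges in this norm. Then $v\in C_m$.\ \ Q.E.D.

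\end{document}
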